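\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fH}{\mathfrak H}
\newcommand{\ox}{\otimes}
\newcommand{\oh}{\tfrac12}

\title{Spectral Torsion and the Levi-Civita Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spectral torsion functional of D\k{a}browski, Sitarz and Zalecki measures the torsion of a linear connection determined by the Dirac operator. This holds for spectral triples of finite type and dimension $n\geq3$ whose differential has no inner part, under a nondegeneracy condition that is automatic when the algebra is maximal. No real structure, order-one condition or braiding is assumed. Every metric on such a triple has exactly one Levi-Civita connection. In the regular maximal case the torsion can be removed from the Dirac operator, and removing it minimises the Einstein-Hilbert functional. We examine several examples, proving the conjecture that coupled almost-commutative geometries have torsion and showing that, contrary to an earlier claim, so does quantum $SU(2)$.
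\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric determines exactly one compatible connection without torsion. On a spin manifold of dimension $n>2$ this connection can also be found spectrally: among the operators that have the same commutators with functions, its Dirac operator minimises the Wodzicki residue of $|D|^{2-n}$ \cite{Co96}. The absence of torsion thus has an algebraic and a spectral description, and classically the two agree.

In noncommutative geometry these descriptions have developed separately. The algebraic one uses bimodule connections \cite{Mo95,DVM96,BM20}, and obtains a Levi-Civita connection from additional structure on the differential calculus. The theorems of \cite{BGJ21,BGL20} require, among other things, that the one-forms be generated by central elements, which provides a flip on two-tensors. Mesland and Rennie \cite{MR24} remove this restriction. They give a necessary and sufficient condition for the existence of a Hermitian torsion-free connection, and prove uniqueness when a suitable braiding is given. They verify these conditions for isospectral deformations; see \cite{FMR25} for a comparison of the approaches. In general the braiding has to be found, and the conditions checked, for each calculus.

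On the spectral side, D\k{a}browski, Sitarz and Zalecki \cite{DSZ24} introduced a trilinear residue functional of one-forms which recovers skew torsion on a manifold. They proposed it as a starting point for relating the two theories, and conjectured that it does not vanish for coupled almost-commutative geometries. For $M\times\mathbb Z_2$ it was matched in \cite{DLM24} with the torsion of a connection chosen for that purpose. It has also been computed for the internal geometry of the Standard Model \cite{DMP25} and for prescribed three-form perturbations on noncommutative tori \cite{Wa26}. We know of no general theorem that identifies it with the torsion of a connection.

Our purpose is to prove such a theorem, together with the existence and uniqueness of the Levi-Civita connection (Theorem \ref{main}) and of the torsion-free Dirac operator up to a gauge potential (Theorem \ref{dirac}). The connection is obtained from the commutator with $|D|$, which generates Connes' geodesic flow \cite{Co95}. The proof has two ingredients. The trace property of the residue gives two identities that hold for every spectral triple in the setting of Section 2. These identities contain inner derivations, and if the differential has no inner part, the inner terms separate from the rest. Used repeatedly, this separation produces the braiding and the other properties that one would otherwise have to assume.

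\section{Two identities for the torsion functional}

Let $(\cA,\cH,D)$ be a unital spectral triple. We write $da=[D,a]$ and denote by $\Omega$ the bimodule of one-forms. Let $\cC_k$ be the span of the products of $k$ one-forms, and $\cC$ the algebra generated by $\cA$ and $\Omega$. We redefine $|D|$ to be $1$ on $\ker D$ and put
$$F=D|D|^{-1},\qquad \delta(x)=[|D|,x],\qquad \ell(x)=\oh(Fx+xF).$$

As in \cite{DSZ24}, we assume that a pseudodifferential calculus with a residue is given. Precisely, $\Psi=\bigcup_k\Psi^k$ is a filtered $*$-algebra of operators on the smooth domain of $D$, with $\Psi^0$ consisting of bounded operators. It satisfies $D,|D|\in\Psi^1$ and $|D|^{-1}\in\Psi^{-1}$, the projection onto $\ker D$ lies in $\Psi^{-\infty}=\bigcap_k\Psi^k$, and
$$a,\ da,\ \delta(a),\ \delta^2(a),\ \delta(da)\in\Psi^0\qquad(a\in\cA).$$
The residue $\cW$ is a hermitian trace on $\Psi$ that vanishes on $\Psi^{-n-1}$, for an integer $n\geq1$ called the dimension. We define
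$$\psi(x)=\cW(x|D|^{-n}),\qquad \phi(x)=\cW(xD|D|^{-n}),\qquad \cR(x)=\tfrac{2}{n-2}\,\cW(x|D|^{2-n}),$$
the last for $n\geq 3$. We require $\psi(1)>0$ and $\psi(x)\geq0$ for positive $x\in\Psi^0$. These assumptions hold for the Connes-Moscovici calculus \cite{CoMo95}, with $F$ adjoined, of a regular triple of dimension $n$ with simple dimension spectrum. They are weaker than regularity.

\begin{defn}[\cite{DSZ24}]
The \emph{torsion functional} is $\cT(u,v,w)=\phi(uvw)$ for $u,v,w\in\Omega$. The operator $D$ is \emph{torsion-free} if $\cT=0$.
\end{defn}

Let $\cS$ be the algebra generated by $\cC$ and $F$. Since $\delta(\cS)\subset\Psi^0$, we have $[|D|^j,x]\in\Psi^{j-1}$ for $x\in\cS$, and therefore
\begin{equation}\label{move}
\cW(x|D|^jy|D|^{-n-j})=\psi(xy)=\psi(yx)\qquad(x\in\cS,\ y\in\Psi^0,\ j\in\mathbb Z).
\end{equation}
Let $\fH$ be the separated completion of $\cS$ for the product $(x,y)=\psi(x^*y)$. The algebra $\cS$ acts on it on both sides by bounded operators, and $F^2=1$ there. By the Cauchy-Schwarz inequality, each $y\in\Psi^0$ defines a vector of $\fH$, still denoted $y$, through the functional $x\mapsto\psi(x^*y)$. This assignment respects both actions of $\cS$ and kills $\Psi^{-1}$.

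The equality $da=F\delta(a)+[F,a]|D|$ shows that $[F,a]$ and $[F,\delta(a)]=\delta([F,a])$ lie in $\Psi^{-1}$. Since $F$ anticommutes with $[F,a]$ modulo $\Psi^{-\infty}$, it also gives
\begin{equation}\label{ell}
\ell(da)=\delta(a)\mod\Psi^{-1}.
\end{equation}
In particular $F$ commutes with $\cA$ in $\fH$, and $\ell$ is an $\cA$-bimodule map there. On a manifold, $\fH$ consists of principal symbols and $\ell(u)$ is the function $g(u,\xi)/|\xi|$.

\begin{thm}\label{ward}
For $x\in\cC$ and $a\in\cA$,
\begin{equation}\label{W1}
\phi([x,a])=\psi\bigl(x\,(nF\ell(da)-da)\bigr).
\end{equation}
If $n\geq3$, then also
\begin{equation}\label{W2}
\phi(x\,da+da\,x)=\tfrac n2\,\psi\bigl(x\,[\delta(da),F]\bigr)+\cR([x,a]).
\end{equation}
\end{thm}

The first identity is akin to the computation of the Hochschild coboundary of the tadpole in \cite{CC06,ILS09}. It already gives a test for torsion.

\begin{coro}\label{test}
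Let $n\geq2$. If some one-form $w$ with $\psi(w^*w)\neq0$ commutes or anticommutes with $F$ in $\fH$, then $\cT\neq0$.
\end{coro}

\begin{proof}
If $\cT=0$, then $\phi$ vanishes on the bimodule $\cC_3$. By \eqref{W1}, $\psi(x(nF\ell(w)-w))=0$ for all $x\in\cC_3$ and all $w\in\Omega$. For the given $w$, the vector $nF\ell(w)-w$ is $(n-1)w$ or $-w$. Taking $x=w^*ww^*$ gives $\psi((w^*w)^2)=0$, hence $\psi(w^*w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ward}]
We use the exact formula
\begin{equation}\label{comm}
[y,|D|^{-p}]=\sum_{j=1}^p|D|^{-j}\delta(y)|D|^{j-p-1}.
\end{equation}
With \eqref{move} it gives $\cW(xD[y,|D|^{-n}])=n\psi(xF\delta(y))$ for $x,y\in\cC$. Since $\phi([x,a])=\cW(x[a,D|D|^{-n}])$, identity \eqref{W1} follows from \eqref{ell}.

For the second identity we compute $I=\cW(x[D^2,a]|D|^{-n})$ in two ways. From $[D^2,a]=D\,da+da\,D$ we get
$$I=\phi(x\,da+da\,x)+n\psi(xF\delta(da)).$$
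From $[|D|^2,a]=2\delta(a)|D|+\delta^2(a)$ we get
$$I=2\cW(x\delta(a)|D|^{1-n})+\psi(x\delta^2(a)).$$
Now apply \eqref{comm} to $a$ with $p=n-2$, and then to $\delta(a)$ in order to move each $|D|^{-j}$ to the right. The result is
$$\cW([x,a]|D|^{-p})=p\,\cW(x\delta(a)|D|^{1-n})-\tfrac{p(p+1)}2\,\psi(x\delta^2(a)),$$
so that $I=\cR([x,a])+n\psi(x\delta^2(a))$. Finally, $\psi(x\delta(y))=-\psi(\delta(x)y)$ vanishes for $y\in\Psi^{-1}$. By \eqref{ell} we may therefore replace $\delta^2(a)$ by $\ell(\delta(da))$. Comparing the two values of $I$ gives \eqref{W2}.
\end{proof}

\section{Noncommutative Levi-Civita connection}

In this section and the next, $n\geq3$.

\begin{defn}
The triple is \emph{of finite type} if $\psi$ is faithful on $\cC$ and the following hold.
\begin{enumerate}
\item The residue has densities: for each $P\in\Psi$ there is $\rho(P)\in\cA$ with $\cW(aP)=\psi(a\rho(P))$ for all $a\in\cA$.
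\item With $E(x)=\rho(x|D|^{-n})$, there are finitely many $e_i\in\Omega$ such that $u=\sum_ie_iE(e_i^*u)$ for all $u\in\Omega$.
\end{enumerate}
\end{defn}

The second condition is the usual requirement that $\Omega$ be a finite projective Hermitian module (cf.\ \cite{LRV12,MR24}). The map $E:\Psi^0\to\cA$ is the orthogonal projection onto the closure of $\cA$ in $\fH$, and we put $\langle x,y\rangle=E(x^*y)$.

Let $T^k$ be the $k$-th tensor power of $\Omega$ over $\cA$, with $T^0=\cA$, and let $m:T^k\to\cC$ be the multiplication. The bimodule $T^k$ has the inner product $\langle u\ox s,v\ox t\rangle=\langle s,\langle u,v\rangle t\rangle$, the frame $e_I=e_{i_1}\ox\dots\ox e_{i_k}$, and the definite scalar product $(s,t)=\psi\langle s,t\rangle$. Its completion is a \emph{Hilbert bimodule}, that is, a Hilbert space with commuting bounded left and right $*$-actions of $\cA$.

A right-linear map $\Theta$ from $T^k$ to $T^l$, or to the image of $\cS$ in $\fH$, is given by $\Theta t=\sum_I\Theta(e_I)\langle e_I,t\rangle$. Hence it is bounded, and $\Theta^*y=\sum_Ie_I\langle\Theta e_I,y\rangle$ lies in $T^k$ for $y$ in $T^l$, respectively in $\Psi^0$. The adjoint of a bimodule map is a bimodule map. Similarly, $\rho_k(P)=\sum_Ie_I\,\rho(m(e_I)^*P)\in T^k$ satisfies
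\begin{equation}\label{dens}
(t,\rho_k(P))=\cW(m(t)^*P)\qquad(t\in T^k,\ P\in\Psi).
\end{equation}
We shall use two bimodule maps $T^2\to\fH$,
$$\iota(u\ox v)=u\,\ell(v),\qquad \iota'(u\ox v)=\ell(u)\,v.$$

\begin{defn}
A triple of finite type is called
\begin{itemize}
\item \emph{outer} if zero is the only bounded bimodule endomorphism $\Theta$ of $\overline\Omega$ for which there is $y\in\overline\Omega$ with $\Theta(da)=[y,a]$ for all $a\in\cA$;
\item \emph{nondegenerate} if $\iota^*\iota$ is invertible on $T^2$;
\item \emph{maximal} if every vector of $\overline{\cC_2}$ that commutes with $F$ belongs to $\overline\cA$.
\end{itemize}
Here the closures are taken in $\fH$.
\end{defn}

Outerness says that no direct summand of $d$ is an inner derivation, so it excludes discrete directions. Maximality says that $\cA$ already contains the functions that occur among products of two one-forms.

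A \emph{bimodule connection} is a linear map $\nabla:\Omega\to T^2$ such that
$$\nabla(ua)=(\nabla u)a+u\ox da,\qquad \nabla(au)=a\nabla u+\sigma(da\ox u)$$
for some bimodule map $\sigma:T^2\to T^2$, called its \emph{braiding}. Let $\sigma_i$ denote $\sigma$ acting on the factors $i,i+1$. The connection extends to $\nabla_k:T^k\to T^{k+1}$ by $\nabla_0=d$ and
$$\nabla_{k+1}(t\ox u)=\sigma_{k+1}(\nabla_kt\ox u)+t\ox\nabla u.$$
A \emph{metric} is a bimodule map $g:T^2\to\cA$ with $g\sigma=g$, for which there is $G\in T^2$ commuting with $\cA$ such that
\begin{equation}\label{zig}
(g\ox1)(u\ox G)=u=(1\ox g)(G\ox u)\qquad(u\in\Omega).
\end{equation}
The connection is \emph{compatible} with $g$ if $d\circ g=(g\ox1)\nabla_2$. Our main result is the following.

\begin{thm}\label{main}
Let $(\cA,\cH,D)$ be an outer triple of finite type that is nondegenerate or maximal. Then it is nondegenerate, and the following hold.
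\begin{enumerate}
\item The map $\nabla^D=(\iota^*\iota)^{-1}\iota^*\delta$ is a bimodule connection. All bimodule connections on $\Omega$ have the same braiding $\sigma$, and
$$\sigma^2=1,\qquad\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2.$$
\item Put $\Lambda^2=\ker(1+\sigma)$. For each bimodule connection $\nabla$ there is a unique bimodule map $\tau:\Omega\to\Lambda^2$, its \emph{torsion}, such that for some $f\in\Lambda^2$
\begin{equation}\label{tor}
\oh(1-\sigma)\nabla da=\tau(da)+[f,a]\qquad(a\in\cA).
\end{equation}
\item The torsion $\tau^D$ of $\nabla^D$ satisfies
\begin{equation}\label{link}
\cT(u,v,w)+\cT(w,u,v)=\psi\bigl(uv\,m(\tau^D w)\bigr).
\end{equation}
Each of $\cT$ and $\tau^D$ determines the other, and $\cT=0$ if and only if $\tau^D=0$.
\item The map $g_D(u\ox v)=E(uv)$ is a metric. Every metric has exactly one compatible bimodule connection with $\tau=0$, its \emph{Levi-Civita connection}.
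\item If the triple is maximal, then $\nabla^D$ is compatible with $g_D$.
\end{enumerate}
\end{thm}

\begin{coro}
For an outer maximal triple of finite type, $D$ is torsion-free if and only if $\nabla^D$ is the Levi-Civita connection of $g_D$.
\end{coro}

By \eqref{tor}, a connection is torsion-free when Hessians are symmetric up to an inner derivation. Rosenberg \cite{Ro13} also treats inner derivations separately in his theorem for noncommutative tori. Lemma \ref{usual} below shows that $\tau$ induces the usual algebraic torsion.

To prove the theorem we first put outerness in a more flexible form.

\subsection{Outerness and the braiding}

\begin{lem}\label{outer}
Let $\cK$ be a Hilbert bimodule and $\Theta:\Omega\ox T^k\to\cK$ a bounded bimodule map, $k\geq0$. Suppose that a right-linear map $\alpha:T^k\to\cK$ satisfies
$$\alpha(at)-a\alpha(t)=\Theta(da\ox t)\qquad(a\in\cA,\ t\in T^k).$$
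Then $\Theta=0$, so that $\alpha$ is a bimodule map. In particular, a bounded bimodule map $\Theta:\Omega\to\cK$ vanishes if $\Theta\circ d$ is inner.
\end{lem}

\begin{proof}
Let $\cK'$ be the space of right-linear maps $T^k\to\cK$, with
$$(\beta,\beta')=\sum_I(\beta e_I,\beta'e_I),\qquad (a\beta b)(t)=a\beta(bt).$$
Expanding $be_I$ in the frame shows that the right action is bounded and respects the involution. Thus $\cK'$ is a Hilbert bimodule. The maps $v\mapsto v\ox e_I$ are bounded because $\psi$ is a trace on $\cC$. Hence $\Theta'(v)=\Theta(v\ox\cdot\,)$ is a bounded bimodule map $\Omega\to\cK'$, and $\Theta'(da)=[\alpha,a]$. Then $\Theta'^*\Theta'(da)=[\Theta'^*\alpha,a]$, and outerness gives $\Theta'=0$.
\end{proof}

Let $\Pi$ be the orthogonal projection of $\fH$ onto $\overline\cC$. It is a $\cC$-bimodule map.

\begin{lem}\label{iso}
We have $n\Pi(F\ell(v))=v$ for $v\in\Omega$, and $\phi(ax)=\phi(xa)$ for $a\in\cA$, $x\in\cC$.
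\end{lem}

\begin{proof}
Put $\theta_k=\rho_k(D|D|^{-n})$. By \eqref{dens}, identity \eqref{W1} with $x=m(t)^*$, $t\in T^k$, reads
$$m^*\bigl(nF\ell(da)-da\bigr)=a\theta_k-\theta_ka.$$
By Lemma \ref{outer}, the bimodule map $v\mapsto m^*(nF\ell(v)-v)$ from $\Omega$ to $T^k$ vanishes, and so $\theta_k$ commutes with $\cA$. This holds for every $k\geq0$, which gives both claims.
\end{proof}

\begin{lem}\label{reflect}
The maps $\iota$ and $\iota'$ have the same closed range $\cV$, and $\cV^*=\cV$. There is a self-adjoint unitary bimodule map $\Sigma$ of $\cV$ with $\Sigma\iota=\iota'$. The map $\mu(y)=n\Pi(yF)$ satisfies, for $y\in\cV$,
\begin{equation}\label{mu}
\mu\iota=m,\qquad n\Pi(Fy)=\mu\Sigma y,\qquad [F,\mu y]=2(\Sigma-1)y.
\end{equation}
\end{lem}

\begin{proof}
Let $\cV=\overline{\iota T^2}$, with orthogonal projection $P_\cV$. By \eqref{ell}, in $\fH$ we have
\begin{equation}\label{leib}
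\delta(ua)=\delta(u)a+\iota(u\ox da),\qquad\delta(au)=a\delta(u)+\iota'(da\ox u).
\end{equation}
Lemma \ref{outer}, applied to $\alpha=(1-P_\cV)\delta$, gives $(1-P_\cV)\iota'=0$. The involution interchanges the ranges of $\iota$ and $\iota'$, so the first claim follows.

Expanding $\ell$ gives, for $t=u\ox v$,
\begin{equation}\label{expand}
\iota't-\iota t=\oh[F,mt],\qquad F\iota(t)-\iota'(t)F=\oh\bigl((FuF)v-u(FvF)\bigr).
\end{equation}
By Lemma \ref{iso}, $\Pi(FuF)=\frac{2-n}nu$, so $\Pi$ kills the second expression. The same lemma gives
$$n\Pi(\iota(t)F)=mt=n\Pi(F\iota'(t)).$$
Together these show that $\Pi[F,(\iota+\iota')t]=0$. The operator $[F,\cdot\,]$ is self-adjoint on $\fH$, so $(\iota+\iota')t$ is orthogonal to $[F,ms]=2(\iota'-\iota)s$ for all $s,t\in T^2$.

Thus $\cV$ is the orthogonal sum of the closed ranges of $\iota+\iota'$ and $\iota-\iota'$. Define $\Sigma$ to be $1$ on the first and $-1$ on the second. Then $\Sigma\iota=\iota'$. The identities \eqref{mu} have just been checked on dense subspaces of $\cV$.
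\end{proof}

\begin{lem}\label{max}
If the triple is maximal, then $\iota^*\iota=1/n$, and for $t=u\ox v$
\begin{equation}\label{scalar}
n\Pi(\ell(u)\ell(v))=\oh\mu(1+\Sigma)\iota t=E(uv).
\end{equation}
\end{lem}

\begin{proof}
Since $\ell(v)$ commutes with $F$, we have $\ell(u)\ell(v)=\ell(\iota t)$. The first equality in \eqref{scalar} now follows from \eqref{mu}. This vector lies in $\overline{\cC_2}$, and it commutes with $F$ because $(\Sigma-1)(1+\Sigma)=0$. By maximality it lies in $\overline\cA$. Its pairing with $a\in\cA$ is $n\psi(a\,\iota(t)F)=\psi(auv)$, so it equals $E(uv)$. Consequently
$$n(\iota(u\ox v),\iota(u'\ox v'))=n\psi(u^*u'\ell(v')\ell(v^*))=\psi(E(u^*u')v'v^*)=(u\ox v,u'\ox v').\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The triple is nondegenerate in both cases, by Lemma \ref{max}. Put $\jmath=(\iota^*\iota)^{-1}\iota^*$ and $\sigma=\jmath\iota'$. Then $\jmath\iota=1$ and $\iota\jmath y=P_\cV y$ for $y\in\Psi^0$. Hence $\iota\sigma=\iota'=\Sigma\iota$, which gives $\sigma^2=1$. By \eqref{leib}, $\nabla^D=\jmath\delta$ is a bimodule connection with braiding $\sigma$.

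If $\nabla$ is a bimodule connection with braiding $\sigma'$, apply Lemma \ref{outer} to $\nabla-\nabla^D$. It gives $\sigma'=\sigma$, and $\nabla-\nabla^D$ is a bimodule map.

By induction, $\nabla_k(ta)=(\nabla_kt)a+t\ox da$ and $\nabla_k(at)=a\nabla_kt+c_k(da\ox t)$, where $c_k=\sigma_k\cdots\sigma_1$ and $c_0=1$. Let $\alpha:T^k\to T^l$ be any bimodule map. Lemma \ref{outer} shows that $\nabla_l\alpha-(\alpha\ox1)\nabla_k$ is a bimodule map and that
\begin{equation}\label{nat}
c_l(1\ox\alpha)=(\alpha\ox1)c_k.
\end{equation}
For $\alpha=\sigma$ this is the braid relation.
\end{proof}

The braid relation has a familiar consequence:
\begin{equation}\label{braid}
t\in T^3,\quad\sigma_1t=-t,\quad\sigma_2t=t\qquad\Longrightarrow\qquad t=0.
\end{equation}

\subsection{Torsion}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
By \eqref{mu},
\begin{equation}\label{Fi}
n\Pi[F,\iota s]=m(\sigma-1)s\qquad(s\in T^2).
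\end{equation}
For $s\in\Lambda^2$ and $t\in T^2$ it follows that
\begin{equation}\label{gram}
(mt,ms)=-\tfrac n2([F,mt],\iota s)=-n((\Sigma-1)\iota t,\iota s)=2n(\iota t,\iota s).
\end{equation}

Put $h(a)=\oh(1-\sigma)\nabla^Dda$ and take $x=m(t)^*$ in \eqref{W2}. The vector $[F,mt]$ lies in $\cV$. When pairing with it, we may replace $\delta(da)$ by its projection $\iota\nabla^Dda$. Using \eqref{Fi} and \eqref{gram} we obtain
$$\tfrac n2\psi(x[\delta(da),F])=-\tfrac n2(mt,[F,\iota\nabla^Dda])=(mt,mh(a))=2n(t,\iota^*\iota\,h(a)).$$
Define
$$\vartheta(w)=\rho_2\bigl(wD|D|^{-n}+D|D|^{-n}w\bigr),\qquad r=\tfrac2{n-2}\,\rho_2(|D|^{2-n}).$$
Then $(t,\vartheta w)=\phi(xw+wx)$, so $\vartheta$ is a bimodule map by the second part of Lemma \ref{iso}. With $K=(2n\,\iota^*\iota)^{-1}$, identity \eqref{W2} becomes
$$h(a)=K\vartheta(da)+[Kr,a].$$
Applying $1+\sigma$ and Lemma \ref{outer}, we find that $(1+\sigma)K\vartheta=0$ and that $(1+\sigma)Kr$ commutes with $\cA$. Thus \eqref{tor} holds for $\nabla^D$ with
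$$\tau^D=K\vartheta,\qquad f=\oh(1-\sigma)Kr.$$
For $\nabla=\nabla^D+\alpha$ it holds with the same $f$ and with $\tau=\tau^D+\oh(1-\sigma)\alpha$. The uniqueness of $\tau$ is again Lemma \ref{outer}.

By \eqref{gram}, $(mt,m\tau^Dw)=(t,\vartheta w)$, which is \eqref{link}. The functional $\cT$ determines $\vartheta$, and hence $\tau^D$. Conversely, if $\Gamma(u,v,w)$ denotes the right-hand side of \eqref{link}, then
$$2\cT(u,v,w)=\Gamma(u,v,w)-\Gamma(w,u,v)+\Gamma(v,w,u).\qedhere$$
\end{proof}

To compare with the usual definition, consider the bimodule of junk tensors
$$J=\Bigl\{\sum da_i\ox db_i\;:\;\sum a_i\,db_i=0\Bigr\}.$$
Let $\wedge$ be the orthogonal projection onto $J^\perp$ in the completion of $T^2$. The exterior derivative of one-forms is $d(a\,db)=\wedge(da\ox db)$, and the usual torsion of $\nabla$ is $\wedge\nabla+d$.

\begin{lem}\label{usual}
For every bimodule connection, $\wedge\nabla+d=\wedge\tau$. If $f$ commutes with $\cA$, then $\wedge$ is injective on $\Lambda^2$, so the two notions of being torsion-free coincide.
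\end{lem}

\begin{proof}
The map $\alpha=\wedge\nabla+d$ is right-linear, and $\alpha(au)-a\alpha(u)=\wedge(1+\sigma)(da\ox u)$. By Lemma \ref{outer}, $\wedge(1+\sigma)=0$ and $\alpha$ is a bimodule map. It is bounded, as it takes the frame into $\wedge T^2$. Now \eqref{tor} gives $(\alpha-\wedge\tau)(da)=[\wedge f,a]$, so $\alpha=\wedge\tau$ by the same lemma.

If $\sum a_i\,db_i=0$, applying $\oh(1-\sigma)\nabla$ gives
$$\oh(1-\sigma)\sum da_i\ox db_i=\sum a_i[f,b_i].$$
When $f$ commutes with $\cA$, the bounded operator $1-\sigma$ therefore kills $\overline J$, and so $\overline J\cap\Lambda^2=0$.
\end{proof}

\subsection{Metrics}

The braiding is constant in the following sense.

\begin{lem}\label{sym}
Let $\nabla$ be a bimodule connection with $\tau=0$. If $\sigma s=s$, then $\sigma_1\nabla_2s=\nabla_2s$.
\end{lem}

\begin{proof}
We know that $Z=\nabla_2\sigma-\sigma_1\nabla_2$ is a bimodule map. The Leibniz rules give
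\begin{align*}
\nabla_2\nabla(ua)&=(\nabla_2\nabla u)a+(1+\sigma_2)(\nabla u\ox da)+u\ox\nabla da,\\
\nabla_2\nabla(au)&=a\nabla_2\nabla u+(1+\sigma_2)\sigma_1(da\ox\nabla u)+\sigma_1\sigma_2(\nabla da\ox u)+Z(da\ox u).
\end{align*}
Define
$$R(u)=\oh(1-\sigma_2)\nabla_2\nabla u+u\ox f-\sigma_1\sigma_2(f\ox u).$$
We have $\oh(1-\sigma)\nabla da=[f,a]$ and $(1-\sigma_2)\sigma_1\sigma_2=\sigma_1\sigma_2(1-\sigma_1)$. It follows that $R$ is right-linear and
$$R(au)-aR(u)=\oh(1-\sigma_2)Z(da\ox u).$$
By Lemma \ref{outer}, $\sigma_2Z=Z$. If $\sigma s=s$, then $Zs=(1-\sigma_1)\nabla_2s$ also satisfies $\sigma_1Zs=-Zs$, so it vanishes by \eqref{braid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
For $s\in\Lambda^2$, formula \eqref{Fi} gives $\psi(a\,ms)=-\frac n2\psi(a[F,\iota s])=0$. Thus $g_D$ vanishes on $\Lambda^2$, that is, $g_D\sigma=g_D$. The frame identity and its adjoint show that $\sum_ie_i\ox e_i^*$ commutes with $\cA$ and satisfies \eqref{zig}. So $g_D$ is a metric.

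Now let $g$ be any metric. Applying \eqref{nat} to $g$ and to the map $a\mapsto aG$ gives
\begin{equation}\label{gnat}
(g\ox1)\sigma_2=(1\ox g)\sigma_1,\qquad\sigma_1(u\ox G)=\sigma_2(G\ox u).
\end{equation}
Hence
$$(g\ox1)(u\ox\sigma G)=(1\ox g\sigma)(G\ox u)=u.$$
By \eqref{zig}, a tensor is determined by its contractions with one-forms on either side. Therefore $\sigma G=G$.

For a bimodule connection $\nabla$, put
$$Q=d\circ g-(g\ox1)\nabla_2,\qquad q=\nabla_2G.$$
As observed before \eqref{nat}, $Q$ is a bimodule map and $q$ commutes with $\cA$. Applying $\nabla$ to $u=(1\ox g)(G\ox u)$ and using \eqref{gnat}, we find
$$(1\ox Q)(G\ox u)=-(1\ox1\ox g)(\sigma_2q\ox u).$$
So $\nabla$ is compatible with $g$ exactly when $q=0$.

What remains is the Christoffel argument (cf.\ \cite{BGL20}). Start from the torsion-free connection $\nabla=\nabla^D-\tau^D$. By Lemma \ref{sym}, $\sigma_1q=q$. Every bimodule connection has the form $\nabla+\alpha$ for a bimodule map $\alpha:\Omega\to T^2$. These maps correspond bijectively to the tensors $A\in T^3$ that commute with $\cA$, through
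$$A=(1\ox\alpha)G,\qquad\alpha(u)=(g\ox1\ox1)(u\ox A).$$
The connection $\nabla+\alpha$ is torsion-free exactly when $\sigma_2A=A$. By \eqref{nat} and $\sigma G=G$ we have $(\alpha\ox1)G=\sigma_2\sigma_1A$, so adding $\alpha$ changes $q$ by
$$\sigma_2(\alpha\ox1)G+(1\ox\alpha)G=(1+\sigma_1)A.$$
We must therefore solve $\sigma_2A=A$ and $(1+\sigma_1)A=-q$. The tensor
$$A=-\oh\,(q+\sigma_2q-\sigma_1\sigma_2q)$$
is a solution, and by \eqref{braid} it is the only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(5)]
Write $g=g_D$, and let $Q$ and $\nabla_2$ refer to $\nabla^D$. By \eqref{scalar} and the faithfulness of $\psi$,
\begin{equation}\label{cliff}
m(1+\sigma)=2g
\end{equation}
holds at the level of operators. The connection $\nabla^D$ differs from the Levi-Civita connection by a bimodule map $\alpha$. By \eqref{nat},
$$Q=-(g\ox1)\bigl(\sigma_2(\alpha\ox1)+1\ox\alpha\bigr)=-(g\ox1)(1\ox\alpha)(1+\sigma).$$
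So $Q$ vanishes on $\Lambda^2$, and it remains to treat symmetric tensors.

Put $\kappa(u\ox v\ox w)=uv\,\ell(w)$. For $t=u\ox v$ and $w\in\Omega$,
$$\psi(\ell(w)\delta(uv))=\psi(v\ell(w)\,\delta(u))+\psi(\ell(w)u\,\delta(v)).$$
Both $v\ell(w)$ and $\ell(w)u$ lie in $\cV=\cV^*$, so on the right we may replace $\delta$ by $\iota\nabla^D$. Since $\iota(\nabla^Du)v+u\,\iota(\nabla^Dv)=\kappa(\nabla_2t)$, formula \eqref{scalar} gives
$$n\psi(\ell(w)\delta(mt))=n\psi(\kappa(\nabla_2t)\ell(w))=\psi\bigl(w\,(g\ox1)\nabla_2t\bigr).$$
This extends linearly to all $t\in T^2$. If $\sigma t=t$, then $mt=g(t)$ by \eqref{cliff}. The left-hand side is then $\psi(w\,dg(t))$, by \eqref{ell} and \eqref{scalar}. Hence $Q(t)=0$.
\end{proof}

\section{Dirac operator without torsion}

We now assume that the triple is regular and that $\Psi$ is its Connes-Moscovici calculus. If a bounded self-adjoint $B\in\Psi^0$ commutes with $\cA$, then $D+B$ defines the same differential and the same metric as $D$. We keep the trace $\cW$ and consider the Einstein-Hilbert functional
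$$S(D+B)=\cW(|D+B|^{2-n}).$$
The next theorem is a noncommutative counterpart of the minimum principle of \cite{Co96}, for perturbations of degree three.

\begin{thm}\label{dirac}
Let the triple be regular, of finite type, outer and maximal. There is a self-adjoint $B_0\in\cC_3$, commuting with $\cA$, such that
$$\cT(u,v,w)=2\psi(uvwB_0).$$
For self-adjoint $B\in\cC_3$ commuting with $\cA$, the following are equivalent:
\begin{enumerate}
\item[(a)] $D+B$ is torsion-free;
\item[(b)] $\nabla^{D+B}$ is the Levi-Civita connection of $g_D$;
\item[(c)] $B$ minimises $S(D+B)$ in this class;
\item[(d)] $B-B_0$ is a one-form.
\end{enumerate}
The minimum is $S(D)-(n-2)\psi(B_0^2)$.
\end{thm}

\begin{proof}
Since $\iota^*\iota=1/n$, the map $\sigma$ is self-adjoint, and so are $\sigma_1$ and $\sigma_2$ on $T^3$. Let $\Lambda^3$ be the subspace on which both equal $-1$. Put $N(x)=n\Pi(F\ell(x))$, a self-adjoint operator on $\overline\cC$ that commutes with the involution. By Lemma \ref{iso}, $N=1$ on $\Omega$.

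We first compute $N$ and the scalar product on $m\Lambda^3$. The identity
$$\ell(uvw)=\ell(u)vw-u\ell(v)w+uv\ell(w)$$
says that $\ell m=\kappa(\sigma_2\sigma_1-\sigma_2+1)$ on $T^3$. For $\beta\in\Lambda^3$ it gives $\ell(m\beta)=3\kappa\beta$, and so $N(m\beta)=3m\beta$ by Lemma \ref{iso}. By \eqref{gram}, $E(m(s')^*ms)=2\langle s',s\rangle$ for $s\in\Lambda^2$. Together with \eqref{scalar}, this gives $n(\kappa t,\kappa\beta)=2(t,\beta)$ for $t\in T^3$. As $F\ell$ is an orthogonal projection on $\fH$, we conclude that
\begin{equation}\label{six}
(mt,m\beta)=\tfrac n3(\ell(mt),\ell(m\beta))=2\bigl((\sigma_2\sigma_1-\sigma_2+1)t,\beta\bigr)=6(t,\beta).
\end{equation}
By \eqref{cliff}, $mt$ differs from the image of the antisymmetrisation of $t$ by a one-form. So every $B\in\cC_3$ is an orthogonal sum $B_3+B_1$ with $B_3\in m\Lambda^3$ and $B_1\in\Omega$. The part $B_3=\oh(N-1)B$ is self-adjoint when $B$ is.

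Next we construct $B_0$. If $\sigma s=s$, then $a=ms$ lies in $\cA$, and \eqref{link} gives
$$\phi(aw+wa)=\psi(a\,m(\tau^Dw))=0.$$
By Lemma \ref{iso}, $\phi(aw)=\phi(wa)=0$. Hence the tensor $\theta_3$ from the proof of that lemma is orthogonal to the ranges of $1+\sigma_1$ and $1+\sigma_2$. It therefore lies in $\Lambda^3$, and it commutes with $\cA$. Put $B_0=\frac1{12}m\theta_3$. By \eqref{six}, $\phi(x)=2\psi(xB_0)$ for $x\in\cC_3$. Since $\phi$ is hermitian and $\psi$ is faithful, $B_0=B_0^*$.

Finally, write $(D+B)^2=D^2+X$ with $X=DB+BD+B^2$. The resolvent expansion \cite{CoMo95,CC06} shows that, for $2s\in\mathbb Z$, the operator $|D+B|^{2s}$ belongs to $\Psi^{2s}$ and equals
$$|D|^{2s}+sX|D|^{2s-2}+\tfrac{s(s-1)}2\bigl(X^2+[D^2,X]\bigr)|D|^{2s-4}\mod\Psi^{2s-3}.$$
Taking $s=-n/2$ and $s=1-n/2$, we obtain for $x\in\cC$
\begin{align}
\phi_{D+B}(x)&=\phi(x)-\psi\bigl(x\,(nF\ell(B)-B)\bigr),\label{pert}\\
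S(D+B)&=S(D)-(n-2)\phi(B)+\tfrac{n-2}2\,\psi\bigl(B\,(nF\ell(B)-B)\bigr).\notag
\end{align}
These two formulas hold for any self-adjoint $B\in\Psi^0$. For $B$ as in the theorem and $x\in\cC_3$ they become
\begin{align*}
\phi_{D+B}(x)&=2\psi(x(B_0-B_3)),\\
S(D+B)&=S(D)+(n-2)\bigl(\psi((B_3-B_0)^2)-\psi(B_0^2)\bigr).
\end{align*}
Thus each of (a), (c) and (d) is equivalent to $B_3=B_0$.

The expansion also shows that $|D+B|-|D|\in\Psi^0$, and that the signs of $D+B$ and $D$ agree modulo $\Psi^{-1}$. So $D+B$ has the same $\psi$, $E$ and $\iota$ as $D$, and satisfies the same hypotheses. The equivalence of (a) and (b) follows from Theorem \ref{main}.
\end{proof}

\section{Examples}

Outerness is usually checked by the following criterion.

\begin{lem}\label{crit}
A triple of finite type is outer if the differentials $da$ with $[a^*,da]=0$ generate a dense sub-bimodule of $\overline\Omega$.
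\end{lem}

\begin{proof}
Suppose that $\Theta\circ d=[y,\cdot\,]$. For such $a$,
$$\|\Theta\,da\|^2=(da,[\Theta^*y,a])=([da,a^*],\Theta^*y)=0.\qedhere$$
\end{proof}

In the first three subsections the dimension is at least $3$.

\subsection{Manifolds and Einstein-Yang-Mills.}
Let $D$ be a self-adjoint operator of Dirac type on a closed Riemannian manifold, with $\cA=C^\infty(M)$. Then $\rho(P)$ is the ratio of the Wodzicki densities of $P$ and $|D|^{-n}$, so the triple is of finite type. It is outer by Lemma \ref{crit}. It is maximal because an endomorphism in $\cC_2$ that commutes with every Clifford multiplication is a function.

If $D^2$ is the Bochner Laplacian of a connection $\nabla'$ plus an endomorphism, the principal symbol of $\delta(u)$ is $-i[\nabla'_\xi,u]/|\xi|$. For the spin and Hodge-de\,Rham operators, $\nabla^D$ is therefore the Levi-Civita connection. For the operator $D_T$ of \cite{DSZ24}, the connection $\nabla'$ has skew torsion $3T$ \cite{Bi89}. Hence so does $\nabla^{D_T}$, and $D_T+B_0$ is the canonical Dirac operator.

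The same reasoning applies to the Einstein-Yang-Mills triple over $C^\infty(M,M_N(\mathbb C))$, whose one-forms are generated by differentials of scalar functions. Here $\nabla^D$ is the Levi-Civita connection coupled to the gauge field, and $f$ in \eqref{tor} is proportional to the field strength. This is the reason for allowing an inner term in \eqref{tor}.

\subsection{Isospectral deformations and orbifolds.}
The deformation $P\mapsto P_\theta$ along an isometric torus action \cite{CL01} fixes $D$ and $F$. It satisfies $\cW(P_\theta P'_\theta)=\cW(PP')$, since only components of opposite weights contribute, and these multiply without a phase. So the densities are the deformed classical ones, a frame of homogeneous one-forms remains a frame, and maximality is inherited. Homogeneous functions satisfy the condition of Lemma \ref{crit}. Theorem \ref{main} thus recovers the existence and uniqueness theorem of \cite{MR24} for these spaces, with the braiding now obtained from $D$.

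If a finite group $\Gamma$ acts on a spin manifold and its spinors by isometries, let $C^\infty(M)\rtimes\Gamma$ act on $L^2(S)\ox\ell^2(\Gamma)$, with Dirac operator $D\ox1$. Residues see only the coefficient of the neutral element, and $\Omega=\Omega^1(M)\rtimes\Gamma$ has the same frame as $\Omega^1(M)$. The triple is of finite type, outer and maximal, although $\Omega$ need not be generated by central elements. Theorems \ref{main} and \ref{dirac} apply to both families.

\subsection{Conformally rescaled noncommutative tori.}
Let $D_k=kDk$ with $D=\sum\gamma^j\partial_j$ and $k>0$ in the commuting copy $\cA^o$ of a strictly irrational torus $\cA$. We use the calculus and residue of \cite[Section 4.4]{DSZ24}. The principal symbol $k^2|\xi|$ of $|D_k|$ commutes with those of $a$, $da=k^2\gamma^j\partial_j(a)$ and $\delta(a)$. This gives the assumptions of Section 2.

The trace factorises over $\cA\ox\cA^o$, so densities exist, and a constant multiple of $(k^2\gamma^j)_j$ is a frame. Since $\ell(k^2\gamma^j)=k^2\xi_j/|\xi|$, the operator $\iota^*\iota$ is a positive multiple of the identity. The unitary generators satisfy the condition of Lemma \ref{crit}. Parts (1)--(4) of Theorem \ref{main} therefore apply. For nonconstant $k$ the triple is not maximal, because $k^4\in\cC_2$.

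\subsection{Almost-commutative geometries.}
Let $M$ be a closed spin manifold of even dimension with grading $\chi$. Let $\cA=C^\infty(M,A_F)$, where $A_F$ is a finite-dimensional $C^*$-algebra acting on a finite-dimensional Hilbert space $V$. Consider
$$D=D_V+\chi\ox\Phi.$$
Here $D_V$ is the canonical Dirac operator twisted by a unitary connection on $V$ whose covariant derivatives preserve $\cA$, and $\Phi$ is a smooth self-adjoint $\mathrm{End}(V)$-valued function. This covers the usual product triples with their inner fluctuations. The following proves the conjecture of \cite[Section 5]{DSZ24}, with nontrivial coupling understood as $[\Phi,\cA]\neq0$. The algebra $A_F$ may be simple.

\begin{thm}
The operator $D$ is torsion-free if and only if $\Phi$ commutes with $\cA$.
\end{thm}

\begin{proof}
We have $da=[D_V,a]+\chi\ox[\Phi,a]$, and the first term lies in $\Omega^1(M)\cA\subset\Omega$. Thus $w=\chi\ox[\Phi,a]$ is a one-form. It anticommutes with the principal symbol of $F$. If $w\neq0$, Corollary \ref{test} gives $\cT\neq0$.

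If $\Phi$ commutes with $\cA$, every $x\in\cC_3$ has odd Clifford degree. The computation leading to \eqref{pert} gives $\phi(x)=\phi_{D_V}(x)+\psi(x(\chi\ox\Phi))$. The first term vanishes because the subleading symbol of $D_V|D_V|^{-n}$ is zero at the centre of normal coordinates in radial gauge. The second is the trace of an odd endomorphism, so it vanishes too.
\end{proof}

\subsection{Quantum $SU(2)$.}
Consider the regular $3$-dimensional triple of \cite{DLSSV05}, whose generators satisfy $a^*a+q^2b^*b=1$. By \cite[Section 2]{DLSSV05}, modulo smoothing operators we have $a=a_++a_-$ and $b=b_++b_-$, where $a_\pm$ and $b_\pm$ commute with $F$, and
$$\delta(a_\pm)=\pm a_\pm,\qquad\delta(b_\pm)=\pm b_\pm.$$

\begin{thm}
The torsion functional of this triple does not vanish. In particular, the triple is not spectrally closed, that is, $\phi\neq0$ on $\cC$.
\end{thm}

\begin{proof}
The one-forms $da=F(a_+-a_-)$ and $db=F(b_+-b_-)$ commute with $F$ in $\fH$. Since $\psi\circ\delta=0$, we have $\psi(a_+^*a_-)=\psi(b_+^*b_-)=0$. Hence
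$$\psi((da)^*da)+q^2\psi((db)^*db)=\psi(a^*a+q^2b^*b)=\psi(1)>0,$$
and Corollary \ref{test} applies.
\end{proof}

\begin{rem}
This corrects the corollary in \cite[Section 4.5]{DSZ24}. The computation there is valid in the algebra generated by the $\delta^j(\cA)$. An odd product of one-forms is $F$ times an element of that algebra, and for it the residues on the two spectral subspaces of $F$ add instead of cancelling. This limitation of the residue formulas is noted in \cite[Section 3.2]{ILS09}. As a check, the formulas given there yield $\phi(a^*da)=-4q^2/(1-q^2)$.
\end{rem}

\section{Final remarks}

For outer maximal triples of finite type that are regular, three ways of saying that a Dirac operator has no torsion now agree: its torsion functional vanishes, its connection is the Levi-Civita connection, and it minimises the Einstein-Hilbert functional among perturbations of degree three.

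Some hypothesis like outerness is needed for Theorem \ref{main}(1). Suppose that $\Theta(da)=[y,a]$ for a nonzero bimodule endomorphism $\Theta$ of $\Omega$ and some $y\in\Omega$. Adding $u\mapsto y\ox u$ to a bimodule connection then changes its braiding by $\Theta\ox1$. Coupled almost-commutative geometries have such an inner part, and quantum $SU(2)$ is not of finite type. For these two examples we have used only Theorem \ref{ward}, and we have not constructed a connection.

We have not treated dimension two in Theorem \ref{main}, where $\cR$ would have to be replaced by the value of a zeta function at zero. It also remains to compare the curvature of the Levi-Civita connection with the spectral Einstein functional of \cite{DSZ23}.

\begin{thebibliography}{DLSSV05}

\bibitem[BM20]{BM20} E.J.~Beggs and S.~Majid, Quantum Riemannian Geometry, Springer (2020).

\bibitem[BGJ21]{BGJ21} J.~Bhowmick, D.~Goswami and S.~Joardar, {\it A new look at Levi-Civita connection in noncommutative geometry}, Int. J. Geom. Methods Mod. Phys. 18 (2021), arXiv:1606.08142.

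\bibitem[BGL20]{BGL20} J.~Bhowmick, D.~Goswami and G.~Landi, {\it On the Koszul formula in noncommutative geometry}, arXiv:1910.09306.

\bibitem[Bi89]{Bi89} J.-M.~Bismut, {\it A local index theorem for non K\"ahler manifolds}, Math. Ann. 284 (1989) 681--699.

\bibitem[Co95]{Co95} A.~Connes, {\it Geometry from the spectral point of view}, Lett. Math. Phys. 34 (1995) 203--238.

\bibitem[Co96]{Co96} A.~Connes, {\it Gravity coupled with matter and the foundation of non-commutative geometry}, Comm. Math. Phys. 182 (1996) 155--176.

\bibitem[CC06]{CC06} A.~Connes and A.H.~Chamseddine, {\it Inner fluctuations of the spectral action}, J. Geom. Phys. 57 (2006) 1--21.

\bibitem[CL01]{CL01} A.~Connes and G.~Landi, {\it Noncommutative manifolds, the instanton algebra and isospectral deformations}, Comm. Math. Phys. 221 (2001) 141--159.

\bibitem[CM95]{CoMo95} A.~Connes and H.~Moscovici, {\it The local index formula in noncommutative geometry}, Geom. Funct. Anal. 5 (1995) 174--243.

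\bibitem[DLSSV05]{DLSSV05} L.~D\k{a}browski, G.~Landi, A.~Sitarz, W.~van Suijlekom and J.C.~V\'arilly, {\it The local index formula for $SU_q(2)$}, K-Theory 35 (2005) 375--394.

\bibitem[DLM24]{DLM24} L.~D\k{a}browski, Y.~Liu and S.~Mukhopadhyay, {\it Algebraic versus spectral torsion}, arXiv:2412.19949.

\bibitem[DMP25]{DMP25} L.~D\k{a}browski, S.~Mukhopadhyay and F.~Po\v{z}ar, {\it Spectral torsion of the internal noncommutative geometry of the Standard Model}, arXiv:2511.08159.

\bibitem[DSZ23]{DSZ23} L.~D\k{a}browski, A.~Sitarz and P.~Zalecki, {\it Spectral metric and Einstein functionals}, Adv. Math. 427 (2023) 109128.

\bibitem[DSZ24]{DSZ24} L.~D\k{a}browski, A.~Sitarz and P.~Zalecki, {\it Spectral torsion}, Comm. Math. Phys. 405 (2024), arXiv:2308.01644.

\bibitem[DVM96]{DVM96} M.~Dubois-Violette and P.W.~Michor, {\it Connections on central bimodules in noncommutative differential geometry}, J. Geom. Phys. 20 (1996) 218--232.

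\bibitem[FMR25]{FMR25} A.~Flamant, B.~Mesland and A.~Rennie, {\it Comparison of Levi-Civita connections in noncommutative geometry}, arXiv:2505.18692.

\bibitem[ILS09]{ILS09} B.~Iochum, C.~Levy and A.~Sitarz, {\it Spectral action on $SU_q(2)$}, Comm. Math. Phys. 289 (2009) 107--155, arXiv:0803.1058.

\bibitem[LRV12]{LRV12} S.~Lord, A.~Rennie and J.C.~V\'arilly, {\it Riemannian manifolds in noncommutative geometry}, J. Geom. Phys. 62 (2012) 1611--1638.

\bibitem[MR24]{MR24} B.~Mesland and A.~Rennie, {\it Existence and uniqueness of the Levi-Civita connection on noncommutative differential forms}, arXiv:2403.13735.

\bibitem[Mo95]{Mo95} J.~Mourad, {\it Linear connections in non-commutative geometry}, Class. Quantum Grav. 12 (1995) 965--974.

\bibitem[Ro13]{Ro13} J.~Rosenberg, {\it Levi-Civita's theorem for noncommutative tori}, SIGMA 9 (2013) 071.

\bibitem[Wa26]{Wa26} Y.~Wang, {\it Clifford-weighted residues, partial spectral curvature, and torsion}, arXiv:2610.34256.

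\end{thebibliography}
\end{document}
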